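\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Fractional overdetermined problems]{Nontrivial unbounded domains for overdetermined problems involving the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
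We show that the fractional version of the Berestycki--Caffarelli--Nirenberg conjecture on overdetermined problems is false for every order $s\in(0,1)$ and in every dimension $N\ge2$. The counterexamples are complements of strictly convex bodies, which may have no symmetry. We also construct periodic domains bifurcating from cylinders and slabs, for a class of equations containing the torsion and eigenvalue problems, and periodic entire solutions of the nonlocal one-phase problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$. This paper deals with smooth unbounded open sets $\Omega\subset\R^N$ which carry a bounded solution of
\begin{equation}\label{P}
\Ds u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,\qquad \frac{u}{d^s}=Const.\ \text{ on }\partial\Omega .
\end{equation}
Here $d$ is the distance to $\partial\Omega$, and
$$\Ds u(z)=c_{N,s}\,\mathrm{p.v.}\int_{\R^N}\frac{u(z)-u(y)}{|z-y|^{N+2s}}\,dy$$
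is normalized to have symbol $|\eta|^{2s}$. The boundary value of $u/d^s$ plays the role of the normal derivative. Its constancy is the optimality condition in shape optimization for $\Ds$, see \cite{DGV}. For $f=0$ it is the free boundary condition of the nonlocal one-phase problem \cite{CRS}. For $s=1/2$, $N=2$ and $f=1$, problem \eqref{P} describes a flat crack under uniform tension with a constant stress intensity factor along its front.

For the Laplacian, Serrin \cite{Se} proved that a bounded domain carrying a positive solution is a ball. Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured that a smooth domain with connected complement, carrying a bounded positive solution, is a half-space, a ball, a round cylinder, or the complement of one of these. This was disproved by Sicbaldi \cite{Si} for $N\geq3$ and by Ros, Ruiz and Sicbaldi \cite{RRS} for $N=2$.

For $s<1$ the known results are rigidity theorems. Serrin's theorem was extended by Dalibard and G\'erard-Varet \cite{DGV} when $s=1/2$ and $N=2$, and by Fall and Jarohs \cite{FJ} in general. Soave and Valdinoci \cite{SV} obtained radial symmetry in exterior sets, under further assumptions on $f$ and $u$. To our knowledge, it has remained open whether the statement of the conjecture holds for \eqref{P}, and in all known examples the last condition in \eqref{P} is forced by symmetry. Our first result answers this question for all $s$ and $N$.

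For $M\geq2$, let $\cE_M$ be the span of the spherical harmonics on $S^{N-1}$ of degrees $2,\dots,M$.

\begin{Theorem}\label{T1}
Let $s\in(0,1)$, $N\ge2$ and $M\ge2$, and let $R>0$ be sufficiently small. For every $Y$ in a neighborhood of $0$ in $\cE_M$ there is a real analytic function $\vp_Y$ on $S^{N-1}$, with $\|\vp_Y-Y\|_{C^2}=O(|Y|^2)$, such that problem \eqref{P} with $f(u)=u-1$ has a bounded positive solution in
$$\Omega_Y=\{r\omega\,:\,\omega\in S^{N-1},\ r>R(1-\vp_Y(\omega))\}.$$
For $Y\neq0$, the complement of $\Omega_Y$ is a strictly convex body which is not a ball. If $M\geq3$, then $Y$ can be chosen so that the only isometry preserving $\Omega_Y$ is the identity.
\end{Theorem}

We turn to periodic domains. Let $B$ be the unit ball of $\R^n$, $n\geq1$, and let $f\in C^\infty(\R)$. Let $u$ be a bounded radial solution of $\Ds u=f(u)$ in $B$, vanishing outside $B$. We assume:
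\begin{itemize}
\item[(H)] $u/d^s\ne0$ on $\partial B$, and $h=0$ is the only bounded radial solution of
$$\Ds h=f'(u)h\ \text{ in }B,\qquad h=0\ \text{ in }\R^n\setminus B,\qquad \int_Bf(u)h\,dx=0 .$$
\end{itemize}

\begin{Theorem}\label{T2}
Let $s\in(0,1)$ and assume (H). Then, for small $\g>0$, there is a smooth curve
$$(-\e_0,\e_0)\to\R_+\times\R_+\times C^{1,\g}(\R/2\pi\mathbb Z),\qquad \e\mapsto(R_\e,\xi_\e,\psi_\e),$$
with $R_0=1$ and $\psi_0=0$, such that, setting $\vp_\e=\e(\cos+\psi_\e)$, problem \eqref{P} has a bounded periodic solution in
$$\{(x,t)\in\R^n\times\R\,:\,|x|<R_\e(1+\vp_\e(\xi_\e t))\}.$$
The function $\psi_\e$ is even and orthogonal to $1$ and $\cos$. The boundary is $C^\infty$, and it is real analytic if $f$ is. The solution is positive if $u$ is.
\end{Theorem}

Condition (H) holds for $f=1$, which is Serrin's original problem. It also holds for $f(u)=\lambda_1u$ and the first eigenfunction of $B$, because $\lambda_1$ is simple. For the Laplacian, these two cases are due to Fall, Minlend and Weth \cite{FMW} and to Sicbaldi and Schlenk \cite{Si,SS}, respectively. Positive nondegenerate solutions for general $f$ were treated by Ruiz, Sicbaldi and Wu \cite{RSW}. For the tunnel crack ($s=1/2$, $n=1$, $f=1$), a critical wavelength was found at the linearized level by Leblond, Mouchrif and Perrin \cite{LMP}.

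Our last result concerns the one-phase problem.

\begin{Theorem}\label{T3}
Let $s\in(0,1)$ and $n>2s$. There is a curve $\e\mapsto(\xi_\e,\vp_\e)$ of the form described in Theorem \ref{T2}, with $\vp_\e$ real analytic, such that problem \eqref{P} with $f=0$ has a bounded positive solution in
$$\{(x,t)\in\R^n\times\R\,:\,|x|>1-\vp_\e(\xi_\e t)\},$$
which tends to $1$ as $|x|\to\infty$.
\end{Theorem}

These sets are nonlocal counterparts of the exceptional domains of \cite{HHP,FMW2}. For $s<1/2$ they include complements of wavy strips in the plane.

Theorems \ref{T2} and \ref{T3} follow from the Crandall--Rabinowitz theorem \cite{CR}, applied to a map between H\"older spaces whose linearization has a monotone Fourier symbol. This scheme was used for local overdetermined problems in \cite{SS,FMW}, and for nonlocal curvature equations in \cite{CFW,F}. For \eqref{P} there are two difficulties. First, $u/d^s$ is not given by an explicit integral, and we must show that it depends smoothly on the domain with a loss of exactly one derivative. Second, there is no ordinary differential equation from which to compute the symbol. We estimate it by comparison arguments for solutions which blow up like $d^{s-1}$. Such solutions also occur in the linearization of nonlocal free boundaries in \cite{RW}; see \cite{FR} for the related second variation.

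Theorem \ref{T1} follows from the implicit function theorem. The high harmonics of $u/d^s$ are corrected by the shape of the hole, and the low ones by entire solutions of the Helmholtz equation. Complements of small perturbed balls were used for a local problem on compact manifolds in \cite{Si2}.

\section{Preliminaries and notation}\label{s2}

We write $z=(x,t)\in\R^n\times\R^m=\R^N$, with $m\in\{0,1\}$, and $\la x\ra=(1+|x|^2)^{1/2}$. The reference domain is $\Omega_0=D\times\R^m$, where
$$D=B\ \text{ and }\ \iota=1,\qquad\text{or}\qquad D=\R^n\setminus\overline B,\ \ n>2s\ \text{ and }\ \iota=-1 .$$
When $m=1$, our function spaces consist of functions which are radial in $x$ and $2\pi$-periodic in $t$, and boundary values are functions on $\Sigma=\R/2\pi\mathbb Z$. When $m=0$, no symmetry is imposed and $\Sigma=S^{N-1}$.

We fix a smooth radial function $\rho(x)$ which equals $\iota(1-|x|)$ near $\partial D$, is positive in $D$, is negative outside $\overline D$, and is constant for large $|x|$. We denote by $[v]$ the boundary value of $v/\rho^s$, whenever it exists. Finally we fix
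$$0<\g<s\qquad\text{with}\qquad 2s+\g<2,\quad 2s+\g\neq1 .$$

\subsection{Known facts}\
\smallskip

(F1) (\cite[Proposition 3.2]{RS17}.) Let $v$ be a bounded solution of $\Ds v=g$ in $\Omega_0$ which vanishes outside $\Omega_0$. For each $p\in\partial\Omega_0$ there is $Q(p)\in\R$ with
$$|Q(p)|+\sup_z\frac{|v(z)-Q(p)\rho_+^s(z)|}{|z-p|^{s+\g}}\le C\big(\|v\|_\infty+\|\rho^{s-\g}g\|_\infty\big).$$

(F2) (See \cite[Section 2]{RS14}.) If $b<2s$ and $\beta>0$, and $\beta$, $2s+\beta$ are not integers, then
$$\|v\|_{C^{2s+\beta}(B_{1/2})}\le C\big(\|\Ds v\|_{C^\beta(B_{3/4})}+\|\la\cdot\ra^{-b}v\|_\infty\big).$$
With $L^\infty$ in place of $C^\beta$ on the right, the estimate holds for the $C^a$ norm, for any $a<2s$.

(F3) The function $(z\cdot\nu)_+^s$ is annihilated in $\{z\cdot\nu>0\}$ by every operator with an even kernel homogeneous of degree $-N-2s$. This follows from the one-dimensional case by polar coordinates.

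(F4) (See \cite{BGR}.) For $n>2s$, let $U_n(r)=0$ for $r\le1$ and
$$U_n(r)=C\int_1^r(\varrho^2-1)^{s-1}\varrho^{1-n}d\varrho\quad\text{for }r>1,\qquad U_n(\infty)=1.$$
Then $U_n(|x|)$ is $s$-harmonic in $\R^n\setminus\overline B$, and clearly $[U_n]>0$. Also, $\Ds(\delta^2-|x|^2)_+^s$ is a positive constant in $B_\delta$, independent of $\delta$, see \cite{DKK}.

(F5) (Bochner's relation, see \cite{DKK}.) If $P$ is a homogeneous harmonic polynomial of degree $l$ on $\R^n$ and $h$ is radial, then $\Ds_{\R^n}(Ph)=P\,\Ds_{\R^{n+2l}}h$. By duality this holds for distributions whenever $\la x\ra^{-n-2s}Ph\in L^1$.

\subsection{Function spaces}
For $z\in\Omega_0$, put $r=r(z)=\min(1,\mathrm{dist}(z,\partial\Omega_0))$ and $|g|_{a,z}=\|g(z+r\,\cdot)\|_{C^a(B_{1/2})}$. Let $\cX$ be the Banach space of functions $v=\rho_+^sa$ on $\R^N$, and $\cY$ that of functions $g$ on $\Omega_0$, with finite norms
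\begin{align*}
\|v\|_\cX&=\|a\|_{C^\g(\overline{\Omega_0})}+\sup_z r^{-\g}|a-a(z)|_{2s+\g,z},\\
\|g\|_\cY&=\sup_z r^{s-\g}\la x\ra^{n+2s}|g|_{\g,z}.
\end{align*}
Let $z$ be close to $\partial\Omega_0$, with nearest boundary point $p$, and let $\ell(y)=(y-p)\cdot\nabla\rho(p)$. We set
$$e_z(y)=r^{-s-\g}\big(v-[v](p)\,\ell_+^s\big)(z+ry).$$
Since $|\rho_+^s-\ell_+^s|(y)\le C|y-p|^{s+\g}$ and $|\rho^s-\ell^s|_{2s+\g,z}\le Cr^{1+s}$, we have
\begin{equation}\label{ez}
\|\la\cdot\ra^{-s-\g}e_z\|_\infty+\|e_z\|_{C^{2s+\g}(B_{1/2})}\le C\|v\|_\cX .
\end{equation}
For $\xi>0$, let $T_\xi(x,t)=(x,t/\xi)$ and $L_\xi v=(\Ds(v\circ T_\xi^{-1}))\circ T_\xi$. The parameter $\xi$ is absent when $m=0$.

\begin{Lemma}\label{green}
For $g\in\cY$ there is a unique $v=\cG_\xi g\in\cX$ with $L_\xi v=g$ in $\Omega_0$ and $v\to0$ as $|x|\to\infty$. Locally uniformly in $\xi$,
$$\|v\|_\cX+\|\la x\ra^{n-2s}v\|_\infty\le C\|g\|_\cY .$$
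\end{Lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Since $T_\xi$ preserves $\Omega_0$ and $\rho$, we may argue as if $\xi=1$. Let $\|g\|_\cY=1$ and let $v$ be the Green potential of $g$ in $\Omega_0$. By comparison, $|v|$ is at most a multiple of the Green potential of $\rho^{\g-s}\la x\ra^{-n-2s}$ in $D$. The Green function of $D$ is at most $C|x-y|^{2s-n}$ if $n>2s$, and at most $C(1+|\log|x-y||)$ if $n=1\le2s$. Hence $|v|\le C\la x\ra^{2s-n}$.

Define $e_z$ with the number $Q(p)$ of (F1). Then $|e_z|\le C\la\cdot\ra^{s+\g}$, and by (F3), $\Ds e_z=r^{s-\g}g(z+r\,\cdot)$ in $B_1$. So (F2) bounds $e_z$ in $C^{2s+\g}(B_{1/2})$. For $a=v/\rho^s$ this gives $|a-Q(p)|_{2s+\g,z}\le Cr^\g$. Evaluating (F1) at a point whose distances to $p$, $p'$ and $\partial\Omega_0$ are comparable to $|p-p'|$, we get $|Q(p)-Q(p')|\le C|p-p'|^\g$. These two estimates, together with (F2) away from the boundary, bound $\|v\|_\cX$.
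\end{proof}

\subsection{Perturbed domains}
Let $\zeta(x)$ be a radial cut-off function, supported in $\{1/2<|x|<3/2\}$ and equal to $1$ near $\partial D$. Let $J$ be a radial mollifier on $\R^N$ with small support. We regard $\vp\in C^{1,\g}(\Sigma)$ as a function of $t$, or of $x/|x|$, and put
$$W_\vp(z)=\iota\,\zeta(x)\,\vp\,(x,0),\qquad V_\vp(z)=\int_{\R^N}W_\vp(z+\rho(x)y)J(y)\,dy .$$
Then $V_\vp=0$ for $|x|\geq2$, and $V_\vp$ agrees with $W_\vp$ to first order on $\partial\Omega_0$. Moreover
\begin{equation}\label{V}
\|V_\vp\|_{C^{1,\g}(\R^N)}+\big\||\rho|^{1-\g}D^2V_\vp\big\|_\infty\le C\|\vp\|_{C^{1,\g}} .
\end{equation}
To bound the second term, note that the averaging reproduces affine maps, subtract the Taylor polynomial of $W_\vp$ of degree one at $z$, and put the derivatives on the kernel.

For small $\vp$, the map $\Phi=T_\xi\circ(\mathrm{id}+V_\vp)$ is a diffeomorphism of $\R^N$. The boundary of $\Phi(\Omega_0)$ is $\{|x|=1+\iota\vp(\xi t)\}$ if $m=1$, and $\{|x|=1+\iota\vp(x/|x|)\}$ if $m=0$. We define
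$$L_{\xi,\vp}v=\big(\Ds(v\circ\Phi^{-1})\big)\circ\Phi\qquad\text{in }\Omega_0 .$$

\begin{Lemma}\label{anal}
If $D=B$, then $(\xi,\vp)\mapsto L_{\xi,\vp}$ is real analytic from a neighborhood of $\R_+\times\{0\}$ in $\R\times C^{1,\g}(\Sigma)$ into the bounded operators from $\cX$ to $\cY$. If $D=\R^n\setminus\overline B$, the same is true of $L_{\xi,\vp}-L_\xi$.
\end{Lemma}

The proof is given in Section \ref{app}. For $v\in\cX$, the boundary value of $(v\circ\Phi^{-1})/d^s$, pulled back to $\Sigma$, is
\begin{equation}\label{neu}
[v]\,|D\Phi^{-T}\nabla\rho|^s=[v]\,\big(1-\iota s\vp+O(\|\vp\|_{C^{1,\g}}^2)\big).
\end{equation}
It is an analytic function of $(\xi,\vp,v)$ with values in $C^\g(\Sigma)$.

We also record the equation for first variations. Let $v_\e=u+\e\dot v+o(\e)$ in $\cX$, where $u$ is smooth in $\Omega_0$ and $|\nabla u|\le C\rho^{s-1}$. Suppose that $L_{\xi,\e\vp}v_\e=\lambda_\e f(v_\e)$ with $\lambda_\e=1+o(\e)$. Then
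\begin{equation}\label{var}
w=\dot v-V_\vp\cdot\nabla u\qquad\text{solves}\qquad L_\xi w=f'(u)w\ \text{ in }\Omega_0 .
\end{equation}
Indeed, $w$ is the derivative of $v_\e\circ(\mathrm{id}+\e V_\vp)^{-1}$ at $\e=0$. This holds locally uniformly in $\Omega_0$. As $u\in W^{1,1}_{loc}(\R^N)$, a change of variables shows that it also holds after integration against $L_\xi\phi$, for $\phi\in C_c^\infty(\Omega_0)$.

\begin{Remark}\label{rem}
The linearized operators below do not depend on $\g$, so they are also bounded for smaller exponents $\g'$. Every $\vp\in C^{1,\g}(\Sigma)$ is a limit in $C^{1,\g'}$ of finite sums of harmonics. These operators are therefore determined by their action on harmonics.
\end{Remark}

\section{Periodic domains}\label{s3}

In this section $m=1$. Either $D=B$ and $f,u$ are as in Theorem \ref{T2}, or $D=\R^n\setminus\overline B$, $f=0$ and $u=U_n$. We put $q=f'(u)$ and $c=[u]$. Replacing $u$ by $-u$ and $f$ by $-f(-\,\cdot)$ if necessary, we assume $c>0$. We have $u\in\cX\cap C^\infty(D)$, and the radial derivative satisfies
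\begin{equation}\label{du}
-\iota u'=cs\,\rho^{s-1}(1+O(\rho^\g))\qquad\text{near }\partial D .
\end{equation}
For $U_n$ this is explicit. In the ball, $u\in C^s(\R^n)$ by \cite{RS14}, so $f(u)\in\cY$ and $u\in\cX$. The function $e_z$ associated with $u$ solves $\Ds e_z=r^{s-\g}f(u(z+r\,\cdot))$ in $B_1$. Iterating (F2) bounds $\nabla e_z(0)$, which gives \eqref{du}.

\subsection{A maximum principle}
On functions $h(x)\cos\tau t$, the fractional Laplacian acts through the operator on $\R^n$
$$A_\tau=(-\Delta+\tau^2)^s=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(1-e^{-\tau^2\theta}e^{\theta\Delta}\big)\frac{d\theta}{\theta^{1+s}} .$$
Thus $A_\tau h(x)=\tau^{2s}h(x)+\mathrm{p.v.}\int(h(x)-h(y))j_\tau(x-y)\,dy$ with $0<j_\tau\le j_0$. For $0\le\tau<\tau'$, the difference
\begin{equation}\label{diff}
A_{\tau'}-A_\tau=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(e^{-\tau^2\theta}-e^{-\tau'^2\theta}\big)e^{\theta\Delta}\frac{d\theta}{\theta^{1+s}}
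\end{equation}
is the convolution with a positive kernel of mass $\tau'^{2s}-\tau^{2s}$; compare \cite{Ry}.

If $D=B$, let $\mu(\tau)$ be the first Dirichlet eigenvalue of $A_\tau-q$ in $B$. It is continuous, strictly increasing and unbounded. We call $\tau\geq0$ \emph{admissible} if $\mu(\tau)>0$. In the exterior case we call every $\tau\geq0$ admissible. Let $\tau_0$ be the infimum of the admissible values.

\begin{Lemma}\label{mp}
Let $\tau$ be admissible and let $O\subset D$ be open. Let $h\in L^1(\R^n)+L^\infty(\R^n)$ be of class $C^{2s+\g}_{loc}$ in $O$, with $(A_\tau-q)h\ge0$ in $O$. Assume that $h\geq0$ outside $O$, and that $\liminf h\ge0$ at $\partial O$ and at infinity. Then $h\geq0$. If $O=D$, we have in addition:
\begin{itemize}
\item[(i)] Let $B'\subset D$ be a ball of radius $\delta\le\min(1/2,1/\tau)$ touching $\partial D$ at $p$. If $(A_\tau-q)h\ge a>0$ in $B'$, then $\liminf h/\rho^s\ge a\delta^s/C$ along the normal at $p$, where $C=C(n,s,\|q\|_\infty)$.
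\item[(ii)] If $h\not\equiv0$ in $D$, then $\liminf h/\rho^s>0$ along every normal.
\end{itemize}
\end{Lemma}

\begin{proof}
In the exterior case $q=0$, and $A_\tau h<0$ at a negative minimum. In the ball, the function $k=(-h-\e)_+$ belongs to $H^s$ and has compact support in $O$. Hence
$$\mu(\tau)\|k\|_2^2\le\la(A_\tau-q)k,k\ra\le\int k\,(A_\tau-q)(-h-\e)\le\e\|q\|_\infty\int k .$$
Letting $\e\to0$ gives $h\ge0$.

For (i), let $\Theta$ be the function in (F4) which solves $\Ds\Theta=1$ in $B'$ and vanishes outside. By \eqref{diff}, $(A_\tau-q)\Theta\le1+C(\tau^{2s}+\|q\|_\infty)\delta^{2s}\le C$ in $B'$. So $h\ge a\Theta/C$ by the first part.

For (ii), take a small closed ball $K\subset D$ on which $h>0$, and take $B'$ at positive distance from $K$. Then $h-h1_K\geq0$, and $(A_\tau-q)(h-h1_K)$ is bounded below by a positive constant in $B'$. The comparison with $\Theta$ applies to this function.
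\end{proof}

\subsection{The nonlinear operator and its linearization}

\begin{Lemma}\label{F}
For $(\xi,\vp)$ in a neighborhood of $(\tau_0,\infty)\times\{0\}$ there are $v\in\cX$ and $\lambda>0$ such that $L_{\xi,\vp}v=\lambda f(v)$, with $(v,\lambda)=(u,1)$ when $\vp=0$. The function $v$ is smooth in $\vp$, and $D_\vp v(\xi,0)$ is bounded locally uniformly in $\xi$. The number $\lambda$ and the boundary value
$$\cF(\xi,\vp)=[v]\,|D\Phi^{-T}\nabla\rho|^s\in C^\g(\Sigma)$$
are smooth in $(\xi,\vp)$, and analytic if $f$ is. All these maps commute with translations and reflections in $t$.
\end{Lemma}

\begin{proof}
Let $D=B$. We have $\cX\subset C^\g(\overline{\Omega_0})\subset\cY$, so $v\mapsto f(v)$ is smooth from $\cX$ to $\cY$, and analytic if $f$ is. Multiplication by $q$ is compact from $\cX$ to $\cY$, because $\g<s$. By Lemmas \ref{green} and \ref{anal}, $L_\xi-q$ is Fredholm of index zero.

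The $k$-th Fourier coefficient of an element of its kernel is annihilated by $A_{|k|\xi}-q$. By Lemma \ref{mp} it vanishes for $k\neq0$. So the kernel consists of radial functions of $x$, and by (H) it has dimension at most one. If it is trivial, we take $\lambda=1$ and apply the implicit function theorem. If it is spanned by $h$, then the range is $\{g:\int gh=0\}$, by the symmetry of the Green operator, and by (H) it does not contain $f(u)$. We then solve for $(v,\lambda)$ under the constraint $\int(v-u)h=0$. Both integrals are taken over one period.

In the exterior case we take $\lambda=1$ and
$$v=\big(I+\cG_\xi(L_{\xi,\vp}-L_\xi)\big)^{-1}u,$$
which is analytic in $\vp$ for fixed $\xi$. Then $v\circ\Phi^{-1}$ is the unique continuous periodic function which is $s$-harmonic in $\Phi(\Omega_0)$, vanishes outside, and tends to $1$ as $|x|\to\infty$. A dilation therefore gives $\cF(\alpha\xi,\vp)=\alpha^s\cF(\xi,1-\alpha+\alpha\vp)$ for $\alpha$ close to $1$. Hence $\cF$ is jointly analytic.

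In both cases the symmetries follow from uniqueness.
\end{proof}

\begin{Lemma}\label{lin}
Let $\tau$ be admissible. There is a unique radial function $w_\tau\in C^{2s+\g}_{loc}(D)$, vanishing outside $D$ and at infinity, such that $(A_\tau-q)w_\tau=0$ in $D$ and the boundary value $[w_\tau+\iota x\cdot\nabla u]$ exists. It is nonnegative. Setting
$$\sigma(\tau)=[w_\tau+\iota x\cdot\nabla u]-\iota cs,$$
we have
\begin{equation}\label{sym}
D_\vp\cF(\xi,0)e^{ikt}=\sigma(|k|\xi)e^{ikt}\qquad\text{for }\xi>\tau_0,\ k\neq0 .
\end{equation}
Moreover, there is $\delta_0>0$ such that
\begin{equation}\label{low}
w_\tau\ge\tfrac12cs\,\rho^{s-1}\qquad\text{if }\tau\geq\tau_0+1\text{ and }0<\rho<\delta_0/\tau .
\end{equation}
\end{Lemma}

\begin{proof}
Uniqueness and nonnegativity follow from Lemma \ref{mp} and \eqref{du}. Let $k\geq1$ and $\vp=\cos kt$. By the symmetries, the derivative of $\lambda$ in the direction $\vp$ vanishes, and that of $v$ has the form $\dot v=v_k(x)\cos kt$. Also $V_\vp=(Z_k(x)\cos kt,0)$, where near $\partial D$
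$$Z_k(x)=\iota x\int\cos(k\rho y_N)J(y)\,dy=\iota x\,(1+O(k^2\rho^2)).$$
By \eqref{var}, the function $w_{k\xi}=v_k-Z_k\cdot\nabla u$ has the required properties, and $[w_{k\xi}+\iota x\cdot\nabla u]=[v_k]$. Now \eqref{sym} follows from \eqref{neu}. If $0$ is admissible, then $\lambda\equiv1$, and the same argument with $k=0$ produces $w_0$.

Every $\tau\geq\tau_0+1$ can be written as $k\xi$ with $\xi\in[\tau_0+1,2\tau_0+2]$. For such $\xi$ we have $\|\dot v\|_\cX\le Ck^{1+\g}$. The $C^\g$ seminorm of $\dot v/\rho^s$ in the variable $t$ is at least $(k/\pi)^\g\sup|v_k/\rho^s|$. Hence $|v_k|\le Ck\rho^s$. Near $\partial D$ we obtain
$$w_\tau\geq cs\,\rho^{s-1}\big(1-C\rho^\g-Ck^2\rho^2-Ck\rho\big),$$
which implies \eqref{low}.
\end{proof}

The next lemma contains the properties of the symbol on which the bifurcation rests.

\begin{Lemma}\label{symb}
The function $\sigma$ is smooth on $(\tau_0,\infty)$, with $\sigma'<0$, and it has a unique zero $\tau_*$ there. For large $\tau$,
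\begin{equation}\label{ell}
\sigma(\tau)\le-\tau/C,\qquad|\sigma^{(j)}(\tau)|\le C_j\tau^{1-j}\quad(j\geq0).
\end{equation}
\end{Lemma}

\begin{proof}
The operators $\partial_\xi^jD_\vp\cF(\xi,0):C^{1,\g}\to C^\g$ are bounded locally uniformly in $\xi$. By \eqref{sym}, $\sigma$ is smooth and $k^j|\sigma^{(j)}(k\xi)|\le C_jk$ for $\xi\in[\tau_0+1,2\tau_0+2]$. This gives the second estimate in \eqref{ell}.

For admissible $\tau<\tau'$, let $h=w_\tau-w_{\tau'}$. Then $[h]=\sigma(\tau)-\sigma(\tau')$, and in $D$
\begin{equation}\label{h}
(A_{\tau'}-q)h=(A_{\tau'}-A_\tau)w_\tau,\qquad(A_\tau-q)h=(A_{\tau'}-A_\tau)w_{\tau'} .
\end{equation}
Both right-hand sides are positive, so $h\geq0$.

\emph{Step 1: monotonicity.} Let $\tau_0<\tau<\tau'\le2\tau$. Let $B'\subset D$ be a ball of radius $\delta=\min(1/2,1/\tau)$ touching $\partial D$, and put
$$a_\tau=\inf\{e^{\theta\Delta}w_\tau(x)\,:\,x\in B',\ \tau^{-2}\le\theta\le2\tau^{-2}\}>0 .$$
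Keeping only these values of $\theta$ in \eqref{diff}, we get $(A_{\tau'}-A_\tau)w_\tau\ge(\tau'-\tau)\tau^{2s-1}a_\tau/C$ in $B'$. We apply Lemma \ref{mp}(i) to the first equation in \eqref{h}, with a ball of half the radius, and let $\tau'\to\tau$. This yields
$$-\sigma'(\tau)\ge\tau^{2s-1}a_\tau\delta^s/C>0 .$$
For large $\tau$, \eqref{low} shows that $w_\tau\geq\tau^{1-s}/C$ on a set of measure $\tau^{-n}/C$ within distance $C/\tau$ of $B'$. Hence $a_\tau\ge\tau^{1-s}/C$ and $\sigma'\le-1/C$. This completes the proof of \eqref{ell}. It remains to show that $\sigma>0$ near $\tau_0$.

\emph{Step 2: $\tau_0$ is not admissible.} Then $D=B$ and $\mu(\tau_0)=0$. Let $\phi\geq0$ be a first eigenfunction. It solves $\Ds\phi=q\phi-(A_{\tau_0}-A_0)\phi$ in $B$. The right-hand side is given by an operator bounded on every $L^p$, so the usual bootstrap gives $\phi\in C^s(\R^n)\cap C^{2s+\g}_{loc}(B)$. We normalize $\|\phi\|_\infty=1$.

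Fix $\tau'>\tau_0$. For $\tau$ close to $\tau_0$, the second equation in \eqref{h} gives $(A_\tau-q)h\ge a$ in $B$, with $a>0$ independent of $\tau$. On the other hand,
$$(A_\tau-q)\phi=(A_\tau-A_{\tau_0})\phi\le\tau^{2s}-\tau_0^{2s}.$$
Thus $h\ge a\phi/(\tau^{2s}-\tau_0^{2s})$. Lemma \ref{mp}(ii) applies to $\phi$ with the parameter $\tau'$, and it follows that $\sigma(\tau)\to+\infty$ as $\tau\downarrow\tau_0$.

\emph{Step 3: $\tau_0$ is admissible.} Then $\tau_0=0$. We first show that $\sigma(0)>0$. In the exterior case $w_0=x\cdot\nabla u$, so $\sigma(0)=cs$. In the ball, the function
$$w_0+\partial_1u=(w_0+x\cdot\nabla u)-u'\,\Big(|x|-\frac{x_1}{|x|}\Big)$$
is annihilated by $A_0-q$. By \eqref{du}, it is at least $-C\rho^s$ near $\partial B$, and it is unbounded near $-e_1$. Its quotient by $\rho^s$ tends to $\sigma(0)$ along the normal at $e_1$. So $\sigma(0)>0$ by Lemma \ref{mp}(ii).

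We now show that $\sigma(\tau)\to\sigma(0)$ as $\tau\to0$. Let $h=w_0-w_\tau$ and $g=(A_\tau-A_0)w_0$, so that $(A_\tau-q)h=g$. We have $w_0\le C\rho^{s-1}\la x\ra^{2s-n}$ in $D$. Therefore $\|e^{\theta\Delta}w_0\|_\infty\le C(\theta^{(s-1)/2}+\theta^{-b})$ for some $b\in(0,1-s)$, and \eqref{diff} gives $\|g\|_\infty=o(\tau^{2s})$.

In the exterior case, $0\le h\le\tau^{-2s}\|g\|_\infty$. In the ball, let $h_1\geq0$ be the bounded solution of $(A_0-q)h_1=1$ vanishing outside $B$. Then $(A_\tau-q)h_1\geq1$, so $0\le h\le\|g\|_\infty h_1$. In both cases $h\to0$ uniformly. The same is then true of $\Ds h=g+qh-(A_\tau-A_0)h$ in $D$, and (F1) gives $[h]\to0$.
\end{proof}

Let $\cQ(\xi,\vp)$ be $\cF(\xi,\vp)$ minus its mean, restricted to functions $\vp$ of mean zero. Then $\cQ(\xi,0)=0$. Let $\Pi$ be the orthogonal projection on $\mathrm{span}\{\cos,\sin\}$.

\begin{Proposition}\label{CRprop}
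The operator $D_\vp\cQ(\tau_*,0)$ has the following properties.
\begin{itemize}
\item[(i)] Its kernel is $\mathrm{span}\{\cos,\sin\}$.
\item[(ii)] It is an isomorphism between the subspaces of $C^{1,\g}(\Sigma)$ and $C^\g(\Sigma)$ orthogonal to $1$, $\cos$ and $\sin$.
\item[(iii)] $\partial_\xi D_\vp\cQ(\tau_*,0)\cos=\sigma'(\tau_*)\cos$ is not in its range.
\end{itemize}
\end{Proposition}

\begin{proof}
By Remark \ref{rem}, this operator is the Fourier multiplier $\sigma(|k|\tau_*)$, which vanishes only for $|k|=1$. By \eqref{ell}, its reciprocal on $|k|\geq2$ is the restriction of a symbol of order $-1$. Such a multiplier maps $C^\g(\Sigma)$ boundedly to $C^{1,\g}(\Sigma)$. This proves (i) and (ii). Property (iii) holds because $\sigma'(\tau_*)\ne0$.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3} (completed)}
By Proposition \ref{CRprop}, the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR} applies to $\cQ$ on even functions. It gives a smooth curve of zeros $(\xi_\e,\vp_\e)$, with $\xi_0=\tau_*$ and with $\vp_\e$ of the stated form. The function $v\circ\Phi^{-1}$ then solves \eqref{P} in $\Phi(\Omega_0)$, with nonlinearity $\lambda f$. A dilation by $R_\e=\lambda^{1/(2s)}$ removes the factor $\lambda$ and replaces $\xi_\e$ by $\xi_\e/R_\e$. If $u>0$ in $D$, then $\inf_D u/\rho^s>0$, so $v>0$ for small $\e$.

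For the regularity of $\vp_\e$ we use a parameter trick, as in \cite{An}. By Proposition \ref{CRprop}(ii) and the implicit function theorem, all zeros of $(I-\Pi)\cQ$ near $(\tau_*,0)$, even or not, satisfy $\vp=\Psi(\xi,\Pi\vp)$. The map $\Psi$ is smooth, and analytic if $f$ is. Applying this to the translates of $\vp_\e$, we get
$$\vp_\e(a)=\Psi\big(\xi_\e,\e\cos(\cdot+a)\big)(0).$$
The right-hand side is smooth, respectively analytic, in $a$. \qed

\section{Exterior domains and proof of Theorem \ref{T1}}

In this section $m=0$, $n=N\geq2$, $\Omega_0=\R^N\setminus\overline B$, $u=U_N$ and $c=[u]$. We write $\cG$ and $L_\vp$ for the operators of Section \ref{s2}, so that $L_0=\Ds$. Put $\lambda=R^{2s}$. After a dilation by $R$, it suffices to find a positive $v\in\cX$ solving
\begin{equation}\label{helm}
L_\vp v=\lambda(v-1)\qquad\text{in }\Omega_0
\end{equation}
for which \eqref{neu} is constant. We fix a radial $\vartheta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$.

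\subsection{The linear equation}

\begin{Lemma}\label{SR}
For small $R>0$ there is a bounded operator $\cS_R:\cY\to\cX$, commuting with $O(N)$, such that $(L_0-\lambda)\cS_Rg=g$ in $\Omega_0$. Moreover $\|\cS_R-\cG\|\to0$ as $R\to0$.
\end{Lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N\setminus\{0\})$ be radial and equal to $1$ near the unit sphere. Let $K_1,K_2,K_3$ be the convolution kernels of the multipliers
$$\mathrm{p.v.}\,\frac{\chi}{|\eta|^{2s}-1},\qquad\mathrm{p.v.}\,\frac{|\eta|^{-2s}\chi}{|\eta|^{2s}-1},\qquad\frac{1-\chi}{|\eta|^{2s}-1}.$$
The kernels $K_1$ and $K_2$ are bounded, as one sees in polar coordinates, because the Fourier transform of $\mathrm{p.v.}\,1/\varrho$ on $\R$ is bounded. The third multiplier is $-1+O(|\eta|^{2s})$ at the origin and $O(|\eta|^{-2s})$ at infinity, with the corresponding bounds on all derivatives. A dyadic decomposition gives $K_3\in L^1$. We put $K_i^R=R^NK_i(R\,\cdot)$.

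Let $\|g\|_\cY=1$ and $v=\cG g$. The function $g_2=\Ds((1-\vartheta)v)$ is bounded on $\R^N$. For $|x|>4$ it equals $g-\Ds(\vartheta v)=O(|x|^{-N-2s})$. Thus $\|g_2\|_{L^1}\le C$. Define
$$e=K_1^R*(\vartheta v)+R^{-2s}K_2^R*g_2+K_3^R*v .$$
The operator $\Ds-\lambda$ maps the three terms to $\lambda\chi_R(\vartheta v)$, $\lambda\chi_R((1-\vartheta)v)$ and $\lambda(v-\chi_Rv)$, where $\chi_R$ is the operator with multiplier $\chi(\eta/R)$. Hence $(\Ds-\lambda)e=\lambda v$ in $\R^N$. By Lemma \ref{green},
$$\|e\|_\infty\le CR^{N-2s}+C\sup_x\int|K_3(y)|\,\la x-y/R\ra^{2s-N}dy .$$
The right-hand side tends to $0$, because $K_3\in L^1$ and, for fixed $a$, the set $\{y:|x-y/R|<a\}$ has measure $O(R^N)$. Since $v$ is bounded in $C^\g(\R^N)$, two applications of (F2) give $\|e\|_{C^{2s+\g}(\R^N)}=o(1)$. It follows that $\|(1-\vartheta)e\|_\cX=o(1)$, and that in $\Omega_0$
$$(L_0-\lambda)\big(v+(1-\vartheta)e\big)=g-(L_0-\lambda)(\vartheta e),\qquad\|(L_0-\lambda)(\vartheta e)\|_\cY=o(1).$$
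These estimates are uniform in $g$, so a Neumann series yields $\cS_R$.
\end{proof}

\subsection{The nonlinear operator and its linearization}
Let $b=b_1+\dots+b_M$, where $b_l$ is a spherical harmonic of degree $l$, and let $P_l(x)=|x|^lb_l(x/|x|)$. With $J_\nu$ the Bessel function and $\nu_l=l-1+N/2$, we set
$$H_b(x)=\sum_{l=1}^MP_l(x)\,\Gamma(\nu_l+1)\Big(\frac{2}{R|x|}\Big)^{\nu_l}J_{\nu_l}(R|x|).$$
This is the Fourier transform of a finite measure on $\{|\eta|=R\}$. So $H_b$ is bounded with all its derivatives, and $\Ds H_b=\lambda H_b$. As $R\to0$, $H_b\to\sum_lP_l$ in $C^\infty_{loc}$. Define
\begin{align*}
E_R(b)&=(1-\vartheta)(1+H_b)+\cS_R(L_0-\lambda)\big(\vartheta(1+H_b)\big)\in\cX,\\
v&=\big(I+\cS_R(L_\vp-L_0)\big)^{-1}E_R(b).
\end{align*}
Then $(L_0-\lambda)E_R(b)=-\lambda$ in $\Omega_0$, and hence $v$ solves \eqref{helm}. Let $\cF_R(\vp,b)$ be the corresponding boundary value \eqref{neu}. By Lemma \ref{anal}, $\cF_R$ is analytic near $(0,0)$. It commutes with $O(N)$, so $\cF_R(0,0)$ is constant. By Lemma \ref{SR} and the uniqueness in Lemma \ref{green},
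\begin{equation}\label{ER}
E_R(0)\to1-\vartheta+\cG L_0\vartheta=u\qquad\text{in }\cX\text{ as }R\to0 .
\end{equation}
Let $\Lambda$ be the classical Dirichlet-to-Neumann map of the unit ball. It multiplies harmonics of degree $l$ by $l$.

\begin{Lemma}\label{limit}
As $R\to0$, $D\cF_R(0,0)$ converges in operator norm to
$$(\vp,b)\mapsto cs\,(1-\Lambda)\vp+\sum_{l=1}^M[U_{N+2l}]\,b_l .$$
\end{Lemma}

\begin{proof}
The derivative in the direction $b_l$ tends to $[\cG L_0(\vartheta P_l)]$. By (F4) and (F5), $P_l(1-U_{N+2l})$ is $s$-harmonic in $\Omega_0$. It equals $P_l$ in $B$ and vanishes at infinity. Hence $\cG L_0(\vartheta P_l)=P_l(\vartheta-1+U_{N+2l})$, whose boundary value is $[U_{N+2l}]b_l$.

By Lemma \ref{SR}, \eqref{ER} and \eqref{neu}, the derivative in $\vp$ tends in operator norm to $\vp\mapsto[\dot v]+cs\vp$. Here $\dot v$ is the derivative of $(I+\cG(L_{\e\vp}-L_0))^{-1}u$ at $\e=0$. Let $\vp$ be a spherical harmonic of degree $l$. By \eqref{var}, $w=\dot v-V_\vp\cdot\nabla u$ is $s$-harmonic in $\Omega_0$. Near the boundary, $w=\dot v+|x|u'\vp+O(\rho^{1+s})$.

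The function $w_l=|x|^{1-l}u'\vp$ is also $s$-harmonic in $\Omega_0$. For $l=0$ it is $x\cdot\nabla u$. For $l\geq1$, (F5) applied to $\partial_1U_{N+2l-2}$ shows that $U'_{N+2l-2}(r)/r$ is $s$-harmonic outside the unit ball of $\R^{N+2l}$. By (F4), $w_l$ is a multiple of this radial function times $|x|^l\vp$, so (F5) applies again.

The difference $w-w_l$ vanishes at infinity, and near the boundary it equals $\dot v+lcs\,\rho^s\vp+o(\rho^s)$. By the maximum principle it is zero. So $[\dot v]=-lcs\,\vp$, and Remark \ref{rem} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (completed)}
Let $\cQ_R$ be $\cF_R$ minus its mean. We solve
$$\cQ_R(Y+\psi,b)=0,\qquad Y\in\cE_M,$$
for $b$ as above and for $\psi\in C^{1,\g}(S^{N-1})$ orthogonal to all harmonics of degree at most $M$.

By Schauder theory, $1-\Lambda$ is an isomorphism from the space of such $\psi$ onto the corresponding subspace of $C^\g$. Since $[U_{N+2l}]>0$, the operator in Lemma \ref{limit} is an isomorphism from the space of pairs $(\psi,b)$ onto the functions of mean zero in $C^\g(S^{N-1})$. We fix $R$ so small that the same holds for $D\cQ_R(0,0)$ and that $\inf E_R(0)/\rho^s>0$. The latter is possible by \eqref{ER}.

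The implicit function theorem gives analytic maps $\psi(Y)$ and $b(Y)$ which vanish at $0$ and commute with $O(N)$. Set $\vp_Y=Y+\psi(Y)$. For small $Y$, the corresponding $v$ is close to $E_R(0)$ in $\cX$, so it is bounded and positive in $\Omega_0$. The function $v\circ\Phi^{-1}(\cdot/R)$ solves \eqref{P} in $\Omega_Y$ with $f(u)=u-1$.

The equivariant linear map $D\psi(0)$ sends degrees at most $M$ to degrees larger than $M$, so it vanishes by Schur's lemma. For $O\in SO(N)$ we have $\psi(Y)(Oe_1)=\psi(Y\circ O)(e_1)$. The right-hand side is analytic in $O$, and its derivatives in $O$ are of order $|Y|^2$. Hence $\vp_Y$ is analytic and $\|\vp_Y-Y\|_{C^2}=O(|Y|^2)$. In particular the complement of $\Omega_Y$ is strictly convex.

A ball with center $p$ close to $0$ and radius $1+a$ close to $1$ has radial function $1+a+p\cdot\omega+O(|p|^2)$. The function $\vp_Y$ has no components of degree $0$ or $1$. So $1-\vp_Y$ can be of this form only if $a=0$ and $p=0$, that is, only if $Y=0$.

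Finally, let $M\geq3$ and $Y_0(\omega)=\sum_i\big(a_i\omega_i^2+Z(\omega_i)\big)$. Here the $a_i$ are distinct with sum zero, and $Z$ is the zonal harmonic of degree $3$. The quadratic part is preserved only by sign changes of the coordinates, and no nontrivial sign change preserves the cubic part. An isometry of $\Omega_{\e Y_0}$ fixes the centroid of the complement, which is $O(\e^2)$. Its linear part $O$ therefore satisfies $|Y_0\circ O-Y_0|\le C\e$. As $\e\to0$, these linear parts form subgroups of arbitrarily small neighborhoods of the identity in $O(N)$. They are thus trivial for small $\e\neq0$. \qed

\section{Appendix: Proof of Lemma \ref{anal}}\label{app}

We begin with an interior estimate.

\begin{Lemma}\label{int}
Let $a,b\geq0$ with $a+b<2s$. Let $k(z,y)$ be a complex kernel such that, for $z,z'\in B_{1/4}$:
\begin{itemize}
\item[(a)] $|k(z,y)|\le\la y\ra^a$ for all $y$, and $|\nabla_zk(z,y)|\le\la y\ra^a$ if $|y-z|\geq1/8$;
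\item[(b)] if $|h|\le1/4$, then $|k(z,z+h)-k(z',z'+h)|\le|z-z'|$ and $|k(z,z+h)-k(z,z-h)|\le|h|$.
\end{itemize}
Then $I_kv(z)=\mathrm{p.v.}\int(v(z)-v(y))\,k(z,y)\,|z-y|^{-N-2s}dy$ satisfies
$$\|I_kv\|_{C^\g(B_{1/4})}\le C\big(\|v\|_{C^{2s+\g}(B_{1/2})}+\|\la\cdot\ra^{-b}v\|_\infty\big).$$
\end{Lemma}

\begin{proof}
Assume that the bracket equals $1$. We split the integral with a radial cut-off in $h=y-z$. By (a), the part with $|h|\geq1/8$ is bounded in $C^\g$. In the part with $|h|\le1/4$, we write $k=k_e+k_o$, with $k_e$ even and $k_o$ odd in $h$. Put $\alpha=2s+\g$, $\beta=\min(1,\alpha)$ and $\delta=|z-z'|$.

The kernel $k_e$ is integrated against $2v(z)-v(z+h)-v(z-h)$. This is $O(|h|^\alpha)$, and it changes by $O(\delta^\beta|h|^{\alpha-\beta})$ when $z$ is replaced by $z'$. We use the first bound for $|h|<\delta$ and the second for $|h|>\delta$. Since $\g<\beta$ and $k_e$ is Lipschitz in $z$, the integral changes by $O(\delta^\g)$.

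The kernel $k_o$ is $O(|h|)$ and changes by $O(\delta^\g|h|^{1-\g})$. It is integrated against $v(z-h)-v(z+h)$, which is $O(|h|^\beta)$ and changes by $O(\delta^\g|h|^{\beta-\g})$. Since $1+\beta-\g>2s$, this integral is also bounded in $C^\g$.
\end{proof}

\subsection{Completion of the proof}
A change of variables gives $L_{\xi,\vp}=I_{k[\Phi]}$, where
$$k[\Phi](z,y)=c_{N,s}\det D\Phi(y)\;G\Big(\frac{\Phi(y)-\Phi(z)}{|y-z|}\Big),\qquad G(\eta)=(\eta\cdot\eta)^{-N/2-s}.$$
The principal value is not affected. Indeed, the preimage of a ball of radius $\e$ about $\Phi(z)$ is symmetric about $z$ up to a set of measure $O(\e^{N+1})$, which contributes $O(\e^{1+\beta-2s})$.

We now let $(\xi,\vp)$ range over a small \emph{complex} neighborhood of $(\xi_0,0)$, with $\xi_0>0$. Then $D\Phi$ stays in a small complex ball about the matrix $T_{\xi_0}$, and
\begin{equation}\label{dq}
\frac{\Phi(z+h)-\Phi(z)}{|h|}=\int_0^1D\Phi(z+\theta h)\frac{h}{|h|}\,d\theta .
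\end{equation}
So the argument of $G$ stays in a set where $G$ is holomorphic with bounded derivatives. All the estimates below are uniform in $(\xi,\vp)$.

Let $\|v\|_\cX=1$ and $z_0\in\Omega_0$. Put $r=r(z_0)$ and $A=D\Phi(z_0)$, and write
$$\widetilde\Phi(y)=r^{-1}\big(\Phi(z_0+ry)-\Phi(z_0)\big)=Ay+r^\g\Psi(y).$$
By \eqref{V}, $|D\Psi(y)|\le C|y|^\g$ on $\R^N$ and $|D^2\Psi|\le C$ on $B_{1/2}$.

Up to a constant factor, $k[\widetilde\Phi]$ satisfies the hypotheses of Lemma \ref{int} with $a=0$. Property (a) holds because the difference quotient of $\widetilde\Phi$ is $C^1$ in $z$. Property (b) follows from \eqref{dq}, because $D\widetilde\Phi$ is Lipschitz on $B_{1/2}$ and $G$ is even. Next consider
$$k_1=r^{-\g}\big(k[\widetilde\Phi]-k[A]\big)=r^{-\g}\int_0^1\partial_\theta\,k[A+\theta r^\g\Psi]\,d\theta .$$
After multiplication by $r^{-\g}$, the integrand is a combination of the entries of $D\Psi(y)$ and of $(\Psi(y)-\Psi(z))/|y-z|$. Its coefficients are bounded smooth functions of the derivative and of the difference quotient of $A+\theta r^\g\Psi$. It is even in $h$ when $D\Psi$ is frozen at $z$. So, for the same reasons, $k_1$ satisfies the hypotheses with $a=\g$.

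Suppose that $z_0$ is close to $\partial\Omega_0$, with nearest boundary point $p$. Then
$$v(z_0+ry)=r^s[v](p)\,\tilde\ell_+^s(y)+r^{s+\g}e_{z_0}(y),\qquad\tilde\ell(y)=1+y\cdot\nabla\rho(p).$$
By (F3), $I_{k[A]}\tilde\ell_+^s=0$ in $B_1$. Therefore
$$r^{s-\g}(L_{\xi,\vp}v)(z_0+r\,\cdot)=[v](p)\,I_{k_1}\tilde\ell_+^s+I_{k[\widetilde\Phi]}e_{z_0}.$$
We apply Lemma \ref{int} to the first term with $(a,b)=(\g,s)$. By \eqref{ez}, it applies to the second with $(a,b)=(0,s+\g)$. In both cases $a+b<2s$, so the left-hand side is bounded in $C^\g(B_{1/4})$. If $z_0$ stays away from $\partial\Omega_0$, the same bound follows directly from Lemma \ref{int} with $a=b=0$. A covering argument gives
$$\sup_{z\in\Omega_0}r^{s-\g}|L_{\xi,\vp}v|_{\g,z}\le C .$$
This is the required bound in $\cY$ when $D=B$.

In the exterior case, let $|x|\geq4$. The kernels of $L_{\xi,\vp}$ and $L_\xi$ differ only for $y\in B_2\times\R^m$. There the difference and its $z$-gradient are $O(|z-y|^{-N-2s})$. Integrating in $y$ gives $|(L_{\xi,\vp}-L_\xi)v|_{\g,z}\le C|x|^{-n-2s}$, which is the missing decay.

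For fixed $v$ and $z$, the number $L_{\xi,\vp}v(z)$ is holomorphic in $(\xi,\vp)$, because the splitting in Lemma \ref{int} expresses it through absolutely convergent integrals. The norm of $\cY$ is a supremum of moduli of linear combinations of point values. By Cauchy's formula and the uniform bounds above, the Taylor series of $L_{\xi,\vp}$, respectively of $L_{\xi,\vp}-L_\xi$, converges in operator norm. \qed

\end{document}
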